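\documentclass[aps,pre,onecolumn,groupedaddress]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Extreme value theory for constrained physical systems on both sides of the midpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When random variables have a fixed sum, the distribution function $F$ of their maximum is known to equal $1-\Lambda$ in the upper half of its support. Here $\Lambda$ is the mean number of variables above the threshold, which for a renewal process is given by the mean number of renewals. We show that this single quantity controls the whole support at every system size: $1-\Lambda\le F\le e^{-\Lambda}$. This holds for renewal processes with any waiting time density, for zero range processes with non-increasing hopping rates, and for the truncated inverse distance squared Ising model in all its phases. No better bounds in terms of $\Lambda$ alone exist. Binomial refinements of the upper bound contain the known exact relations as their first case, and related bounds hold for the $k$-th largest variable. For renewal processes with a finite mean we find the sharp relative error of $-\ln F\approx\Lambda$. We also obtain one formula for the density of the maximum that is valid uniformly in the observation time and joins the typical and the rare events.
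\end{abstract}

\maketitle

\section{Introduction}

Extreme value theory starts from $N$ independent and identically distributed (IID) variables with cumulative distribution function (CDF) $\Psi$. On average, $\Lambda=N[1-\Psi(m)]$ of them exceed a threshold $m$. This mean value determines the CDF of the maximum,
\begin{equation}\label{iid}
F=\Psi^N(m)=(1-\Lambda/N)^N\le e^{-\Lambda}.
\end{equation}
Correlations destroy this relation. An important source of correlations is a conservation law that fixes the sum of the variables to a value $C$ \cite{review}. Three standard examples are the \textit{renewal process} (\textit{RP}), the \textit{zero range process} (\textit{ZRP}) and the \textit{truncated inverse distance squared Ising model} (\textit{TIDSI}).

H\"oll, Wang and Barkai \cite{HWB} related the maximum in these models exactly to simple observables, provided $m>C/2$. For the \textit{RP} with observation time $C=T$ they found the CDF and the probability density function (PDF)
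\begin{align}
F(m;T)&=1-\varphi(m)\av{N(T-m)},\label{hwbF}\\
f(m;T)&=\varphi(m)R(T-m)+\psi(m)\av{N(T-m)}.\label{hwbf}
\end{align}
Here $\psi$ is the waiting time PDF, $\varphi$ the survival probability, $\av{N}$ the mean number of renewals and $R$ its derivative. Godr\`eche \cite{G21} obtained related identities, and the role of the midpoint goes back to Ros\'en and Wendel \cite{Wendel,G17}. All these identities express $F=1-\Lambda$, which holds because only one variable can exceed $C/2$. They fail in the first half, where the typical maximum of a large system often lies.

Exact transforms of $F$ are known on the whole support \cite{GMS,G17,Bar}, and explicit results have been extracted from them in separate scaling limits. These include typical fluctuations \cite{Lamperti,GMS,Bar}, the condensate \cite{EM,AL,G21} and the far tail \cite{VBB,WVBB}. The closest non-asymptotic results known to us are of two kinds. For the \textit{RP}, Lundberg's inequality bounds $F$ through the root of a transcendental equation \cite{Asmussen}. For a fixed number of variables with log-\emph{concave} weights, negative association gives $F\le(1-\Lambda/N)^N$ \cite{JP}; see \cite{Daly} for Poisson comparisons under negative dependence. The weights that produce condensation are not log-concave.

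This article has two aims. The first is to extend the relation between $F$ and $\Lambda$ to every threshold, without taking a limit. We prove that the IID expression (\ref{iid}) survives the constraint as an inequality. For the \textit{RP} no assumption on the PDF $\psi$ is needed. For the other two models we need log-\emph{convex} weights, which covers all the weights used for them in \cite{HWB}. The second aim is to show when the inequality becomes an equality for large $m$. For a finite mean, the right-hand side of Eq.~(\ref{hwbf}) turns out to describe the ratio $f/F$ on both sides of the midpoint.

Sections \ref{sec:rp}, \ref{sec:zrp} and \ref{sec:tidsi} treat the \textit{RP}, the \textit{ZRP} and the \textit{TIDSI}. Section \ref{sec:sum} is a summary. The appendices prove three auxiliary statements.

\section{Renewal process}\label{sec:rp}

\subsection{Basics}

The first event occurs at time $0$, and further events are separated by IID waiting times with PDF $\psi(\tau)$. At time $T$ we have seen $N$ events, $N-1$ complete waiting times and an unfinished one of age $\tau_B$. We study $\tau_{\max}=\max(\tau_1,\ldots,\tau_{N-1},\tau_B)$. For $0<m<T$ we write
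\begin{equation}
t=T-m,\qquad p=\varphi(m)=\int_m^\infty\psi(\tau)d\tau,\qquad U(t)=\av{N(t)},
\end{equation}
and exclude the trivial cases $p=0,1$. The function $U$ counts the event at time $0$ and vanishes for negative arguments. It obeys the standard relations \cite{Feller}
\begin{equation}\label{ren}
\int_0^\infty\psi(\tau)[U(x)-U(x-\tau)]d\tau=1\quad(x\ge0),\qquad U(x)-U(x-\tau)\le U(\tau).
\end{equation}

Call a variable \emph{long} if it exceeds $m$, and \emph{short} otherwise. The long entries of $(\tau_1,\ldots,\tau_{N-1},\tau_B)$ correspond exactly to the long waiting times that begin before $t$. Each event starts a long waiting time with probability $p$, so their mean number is
\begin{equation}\label{Lrp}
\Lambda=\varphi(m)\av{N(T-m)}
\end{equation}
for all $0<m<T$.

\subsection{Overview of constrained models}

In each model let $X$ be the number of long variables, and set
\begin{equation}
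F=\Pr(X=0),\qquad\Lambda=\av{X},\qquad g=-\ln F.
\end{equation}
Always $F\ge1-\Lambda$, with equality if $X\le1$. Our main results are the upper bounds in
\begin{equation}\label{pois}
\boxed{1-\Lambda\le F\le e^{-\Lambda}}
\end{equation}
and in the stronger statement
\begin{equation}\label{bin}
\boxed{1-\Lambda\le F\le(1-\Lambda/\nu)^\nu.}
\end{equation}
Table \ref{tab} lists the hypotheses and the values of $\nu$. In its second and fourth rows, $\nu$ is the number of long variables that fit into the system. Beyond the midpoint this gives $\nu=1$, so Eq.~(\ref{bin}) reduces to the identities of \cite{HWB}.

\begin{table}[ht]
\begin{tabular}{l|l|l|l}
Model & Hypothesis & $\Lambda$ & Bound\\ \hline
\textit{RP} & none & Eq.~(\ref{Lrp}) & Eq.~(\ref{pois})\\
\textit{RP} & $\psi/\varphi$ non-increasing & Eq.~(\ref{Lrp}) & Eq.~(\ref{bin}), $\nu=\lceil T/m\rceil-1$\\
\textit{ZRP} & $\psi$ log-convex & Eq.~(\ref{Lzrp}) & Eq.~(\ref{bin}), $\nu=N$\\
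\textit{TIDSI} & none & Eq.~(\ref{Ltid}) & Eq.~(\ref{bin}), $\nu=\lfloor L/(m+1)\rfloor$
\end{tabular}
\caption{\label{tab}Bounds valid on the whole support and at every system size.}
\end{table}

Write $X\preceq X'$ if $\Pr(X\ge k)\le\Pr(X'\ge k)$ for all $k$. In all four cases we also prove
\begin{equation}\label{dom}
\boxed{X\preceq\mathrm{Poisson}(g).}
\end{equation}
Taking means gives $\Lambda\le g$, which is the upper bound in Eq.~(\ref{pois}). For $F=0$ the upper bounds are trivial.

Two consequences hold for all three models. First, Eq.~(\ref{pois}) implies
\begin{equation}\label{const}
(1-e^{-1})\min(1,\Lambda)\le 1-F\le\min(1,\Lambda).
\end{equation}
Hence $\Lambda$ determines the tail of the maximum, and all its positive moments, within the factor $e/(e-1)<1.6$. Second, the $k$-th largest variable has the CDF $F^{(k)}=\Pr(X<k)$, so Eq.~(\ref{dom}) gives
\begin{equation}\label{kth}
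\Delta_k\equiv F^{(k)}-F\sum_{i=0}^{k-1}\frac{(-\ln F)^i}{i!}\ge0,\qquad\sum_{k\ge1}\Delta_k=g-\Lambda.
\end{equation}
The sum rule follows from $\av{X}=\sum_{k\ge1}\Pr(X\ge k)$. The single number $g-\Lambda$ thus bounds the deviation of every order statistic from its Poisson form.

\subsection{Extreme value statistics on the whole support}

We derive Eq.~(\ref{dom}) for an arbitrary PDF $\psi$. Let $W$ be the time at which the first long waiting time begins, and let $G(x)=\Pr(W>x)$. Then $G(x)=1$ for $x<0$, and $F(m;T)=G(t)$. Let $U_m(x)$ be the mean number of events in $[0,x]$ that are preceded only by short waiting times. It equals $U(x)$ for $x\le m$, and
\begin{equation}\label{GU}
G(x)=1-pU_m(x).
\end{equation}

Suppose that $W>y\ge0$. Then the first event after $y$ occurs at a time $S\in(y,y+m]$. Restarting the process there gives $G(y+x)=\av{\mathbf 1_{W>y}\,G(y+x-S)}$ for $x\ge0$. Since $G$ is non-increasing,
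\begin{equation}\label{mult}
G(y)G(x)\le G(y+x)\le G(y)G(x-m),\qquad x,y\ge0.
\end{equation}

Let $J_1<J_2<\ldots$ be the starting times of the long waiting times in $[0,t]$, with $J_k=\infty$ for $k>X$. If $J_k=y$, the process restarts only after the time $y+m$. For $y\le x\le t$ we therefore have
\begin{equation}\label{key}
\Pr(J_{k+1}>x\mid J_1,\ldots,J_k)\ge G(x-y-m)\ge\frac{G(x)}{G(y)},
\end{equation}
where the last step uses Eq.~(\ref{mult}). In words, after a long waiting time has begun, the next one comes later than the first would have come, given that none had begun so far. Appendix \ref{app:a} shows that Eq.~(\ref{key}) implies Eq.~(\ref{dom}). This proves Eq.~(\ref{pois}), that is,
\begin{equation}
1-\varphi(m)\av{N(T-m)}\le F(m;T)\le\exp\big[-\varphi(m)\av{N(T-m)}\big].
\end{equation}

\subsection{Binomial bound}

Now let $\psi/\varphi$ be non-increasing, so that $\varphi(a+z)/\varphi(a)$ is non-decreasing in $a$. Examples are all mixtures of exponentials, among them $\psi=\alpha(1+\tau)^{-1-\alpha}$ for any $\alpha>0$.

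Cut $[0,t]$ into $\nu=\lceil t/m\rceil$ cells $[0,m],(m,2m],\ldots$, of which the last may be shorter. At most one long waiting time begins in each cell. Let $J_k$ now be the index of the cell in which the $k$-th one begins. Fix $j<\nu$, put $s=jm$, and let $S$ be the first event after $s$.

If a long waiting time begins at $s-a$ in cell $j$, then $0\le a\le m$ and it ends at $S$. Whatever happened earlier, for $z\ge0$,
\begin{equation}
\Pr(S>s+z)=\frac{\varphi(\max(m,a+z))}{\varphi(m)}\ge\frac{\varphi(m+z)}{\varphi(m)}.
\end{equation}
If instead $J_1>j$ and the last event up to $s$ is at $s-a$, then
\begin{equation}
\Pr(S>s+z)=\Pr(\tau>a+z\mid a<\tau\le m)\le\frac{\varphi(a+z)}{\varphi(a)}\le\frac{\varphi(m+z)}{\varphi(m)}.
\end{equation}
So $S$ is stochastically larger in the first case. Given $S$, the probability that no long waiting time begins in the cells $j+1,\ldots,l$ is $G(\min(lm,t)-S)$, which is non-decreasing in $S$. Hence, on the event $J_k=j$,
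\begin{equation}\label{keycell}
\Pr(J_{k+1}>l\mid J_1,\ldots,J_k)\ge\Pr(J_1>l\mid J_1>j),\qquad l\ge j.
\end{equation}
For $j=\nu$ this is trivial. Appendix \ref{app:a} now gives Eq.~(\ref{bin}).

Some hypothesis is necessary for this refinement. Let $\psi$ consist of two narrow peaks of equal weight at $0.9m$ and $1.01m$, and take $T=2.95m$. Then $\nu=2$, $F=1/8$ and $\Lambda=11/8$, whereas $(1-\Lambda/2)^2=25/256<F$.

\subsection{Long-time limit of the maximum CDF}

The upper bound in Eq.~(\ref{pois}) has a lower counterpart of the same form. Define
\begin{equation}
\epsilon(m,T)=\int_m^\infty\psi(\tau)U(\min(\tau,T))\,d\tau,\qquad\epsilon(m)=\epsilon(m,\infty).
\end{equation}
For every $\psi$, $m$ and $T$ with $\epsilon=\epsilon(m,T)<1$,
\begin{equation}\label{two}
\boxed{e^{-\Lambda/(1-\epsilon)}\le F(m;T)\le e^{-\Lambda}.}
\end{equation}

To derive the lower bound, put $h(x)=\exp[-pU(x)/(1-\epsilon)]$. For $0\le x\le t$, Eq.~(\ref{ren}) gives
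\begin{equation}
\int_0^m\psi(\tau)[U(x)-U(x-\tau)]d\tau\ge1-\epsilon.
\end{equation}
With $e^u\ge1+u$ it follows that
\begin{equation}
\int_0^m\psi(\tau)h(x-\tau)d\tau\ge h(x)\,[(1-p)+p]=h(x).
\end{equation}
Conditioning on the first waiting time gives $G(x)=\int_0^m\psi(\tau)G(x-\tau)d\tau$ for $x\ge0$. For $x<0$ we have $h=G=1$. The number $D=\sup_{x\le t}[h(x)-G(x)]\ge0$ therefore satisfies $D\le(1-p)D$. Hence $D=0$, which proves Eq.~(\ref{two}).

Suppose now that $\psi$ has unbounded support and a finite mean $\mu$, and let $\mu_m=\int_0^m\tau\psi(\tau)d\tau$. Since $U(x)\sim x/\mu$, we have $\epsilon(m)\sim(\mu-\mu_m)/\mu\to0$. Thus $-\ln F\sim\Lambda$ as $m\to\infty$, uniformly in $T$. The error term is sharp:
\begin{equation}\label{sharp}
\sup_{T>m}\left(\frac{-\ln F(m;T)}{\varphi(m)\av{N(T-m)}}-1\right)\sim\frac1\mu\int_m^\infty\tau\psi(\tau)d\tau.
\end{equation}

The upper estimate in Eq.~(\ref{sharp}) follows from Eq.~(\ref{two}). For the lower estimate let $\theta>0$ solve $\int_0^me^{\theta\tau}\psi(\tau)d\tau=1$. Lundberg's inequality states that $G(t)\le e^{-\theta t}$ \cite{Asmussen}, so $\liminf_{T\to\infty}g/\Lambda\ge\theta\mu/p$. The definition of $\theta$ gives
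\begin{equation}
\theta\mu_m\le p\le\theta\mu_m+\tfrac12\theta^2e^{\theta m}\int_0^m\tau^2\psi(\tau)d\tau.
\end{equation}
The left inequality shows that $\theta=O(p)$, and $mp\le\mu-\mu_m\to0$. The last integral is $o(m)$. Hence $p\le\theta[\mu_m+o(\mu-\mu_m)]$, and $\theta\mu/p\ge1+[1+o(1)]\epsilon(m)$, as required.

For $T\gg m$, the leading behaviour $-\ln F\sim pT/\mu$ is already contained in the Lundberg bounds of \cite{Asmussen}. Equations (\ref{two}) and (\ref{sharp}) tie it to Eq.~(\ref{hwbF}) for all $T$. A finite mean is necessary for this uniformity. Otherwise $U(t)=o(t)$, and Lundberg's inequality gives $g/\Lambda\to\infty$ as $T\to\infty$ at fixed $m$.

We can now see that $\max(0,1-\Lambda)\le F\le e^{-\Lambda}$ is optimal among bounds that involve only $\Lambda$. The upper bound is approached for finite $\mu$ by letting $m\to\infty$, with $T$ adjusted to keep $\Lambda$ fixed. The lower bound is attained beyond the midpoint when $\Lambda<1$. When $\Lambda\ge1$ it is attained by taking all waiting times long.

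\subsection{Long-time limit of the maximum PDF}

Assume in addition that $\psi$ is bounded and tends to zero at infinity. The renewal density theorem then says that $R(x)\to1/\mu$ (\cite{Feller}, Sec.~XI.3), and $R$ is bounded. We show that, as $m\to\infty$,
\begin{equation}\label{pdf}
\boxed{f(m;T)=\big[\varphi(m)R(T-m)+\psi(m)\av{N(T-m)}\big]\,F(m;T)\,[1+o(1)]}
\end{equation}
uniformly in $T>m$. No assumption on the form of the tail of $\psi$ is needed.

The maximum is either $\tau_B$ or a complete waiting time that begins at some time $y$. Therefore, exactly,
\begin{equation}\label{fexact}
f(m;T)=\varphi(m)R_m(t)+\psi(m)M(t),\qquad M(t)=\int_{[0,t]}U_m(dy)\,G(t-y-m),
\end{equation}
where $R_m$ is the density of $U_m$ on $(0,\infty)$. We estimate the two terms separately, using $G(m)=1-pU(m)\ge1-\epsilon(m)\to1$.

\emph{The term $M$.} For $0\le y\le t$, Eq.~(\ref{mult}) gives
\begin{equation}
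G(t)\le G(y)G(t-y-m)\le G(t)/G(m).
\end{equation}
When $t-y<m$, the second inequality follows from $G(y)G(m)\le G(y+m)\le G(t)$. By Eq.~(\ref{GU}), with the atom at $y=0$ taken separately,
\begin{equation}
\int_{[0,t]}\frac{p\,U_m(dy)}{G(y)}=\frac{p}{1-p}+\ln\frac{1-p}{G(t)}=g+O(p^2).
\end{equation}
Equation (\ref{two}) gives $g=pU(t)[1+O(\epsilon(m))]$. Since $U\ge1$ and $p\le\epsilon(m)$, we obtain $M(t)=U(t)G(t)[1+O(\epsilon(m))]$.

\emph{The term $R_m$.} If $t\le m$, then $R_m(t)=R(t)$ and $G(m)\le G(t)\le1$, which suffices. If $t>m$, put $s=t-m$ and let $S$ be the first event after $s$. Waiting times between $S$ and $t$ are automatically short, so
\begin{equation}\label{Rm}
R_m(t)=G(s)\,\av{R(t-S)\mid W>s}.
\end{equation}
On the event $W>s$, $S>s+m/2$, a waiting time $\tau\in(m/2,m]$ begins in $(s-\tau,s]$. For $\tau\le m$, Eqs.~(\ref{GU}) and (\ref{mult}) give
\begin{equation}
U_m(s)-U_m(s-\tau)=\frac{G(s-\tau)-G(s)}{p}\le\frac{G(s)}{p}\left[\frac1{G(\tau)}-1\right]\le\frac{G(s)U(\tau)}{G(m)}.
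\end{equation}
Integrating against $\psi(\tau)$ over $(m/2,m]$ yields
\begin{equation}
\Pr(S>s+m/2\mid W>s)\le\epsilon(m/2)/G(m)\to0.
\end{equation}
Thus $t-S\ge m/2$ with conditional probability tending to one, uniformly in $s$. The average in Eq.~(\ref{Rm}) therefore tends to $1/\mu$, as does $R(t)$. Finally, $G(m)\le G(t)/G(s)\le1$. Hence $R_m(t)=R(t)G(t)[1+o(1)]$. Both terms of Eq.~(\ref{fexact}) are non-negative, so Eq.~(\ref{pdf}) follows.

\subsection{Power law waiting times}

Let $\psi(\tau)\sim b\tau^{-1-\alpha}$ be bounded, with $\alpha>1$. Equation (\ref{two}) gives $g-\Lambda=O(Tm^{1-2\alpha})$. For $T^{1/(2\alpha-1)}\ll m<T$, Eq.~(\ref{pdf}) then becomes
\begin{equation}\label{uni}
f(m;T)\sim\big[\varphi(m)R(T-m)+\psi(m)\av{N(T-m)}\big]\,e^{-\varphi(m)\av{N(T-m)}}.
\end{equation}
Because $2\alpha-1>\alpha$, this range contains three regimes that were previously treated one at a time:
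\begin{itemize}
\item For $m$ of order $T^{1/\alpha}$ it gives Fr\'echet's law \cite{GMS}.
\item For $m=\xi T$ with $0<\xi<1$ it gives the infinite density $(b/\mu)T^{-\alpha}[\xi^{-1-\alpha}(1-\xi)+\xi^{-\alpha}/\alpha]$ of \cite{VBB,WVBB}.
\item For $T-m=O(1)$ it gives the law $(b/\alpha)T^{-\alpha}R(T-m)$ of \cite{HWB}.
\end{itemize}
Equation (\ref{uni}) also covers every scale between these regimes, and atypically small maxima below the Fr\'echet scale.

In the marginal case $\alpha=1$ one has $U(x)\sim x/(b\ln x)$ \cite{Erickson}. This gives $\epsilon(m,T)=O(\ln(\ln T/\ln m)+1/\ln T)$. Equation (\ref{two}) therefore still yields $-\ln F\sim\Lambda$ whenever $\ln m/\ln T\to1$.

\section{Zero range process}\label{sec:zrp}

\subsection{Basics}

We distribute $K$ particles over $N$ traps. A configuration $(\kappa_1,\ldots,\kappa_N)$ has weight $\prod_i\psi(\kappa_i)$. With $\psi^{*N}$ the $N$-fold convolution and $m\ge0$ an integer,
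\begin{equation}\label{Lzrp}
\Lambda=N\Pr(\kappa_1>m)=N\sum_{\kappa>m}\frac{\psi(\kappa)\,\psi^{*(N-1)}(K-\kappa)}{\psi^{*N}(K)}.
\end{equation}
We assume that $\psi$ is positive and log-convex. Equivalently, the hopping rate $u(\kappa)=\psi(\kappa-1)/\psi(\kappa)$ is non-increasing. This includes the weights $(\kappa+1)^{-1-\alpha}$ of \cite{HWB} and the usual condensing rates $u=1+b/\kappa^\sigma$ with $b,\sigma>0$.

\subsection{Extreme value statistics on the whole support}

For all $N$, $K$ and $m$ we prove Eq.~(\ref{dom}) and
\begin{equation}\label{zrp}
\boxed{F_N(m;K)\le\big[\Pr(\kappa_1\le m)\big]^N,}
\end{equation}
which is the upper bound in Eq.~(\ref{bin}) with $\nu=N$.

Multiplying $\psi(\kappa)$ by $w^\kappa$ changes no probability, so we may arrange that $\psi(m)=\psi(m+1)$. Split $\psi=\psi_<+\psi_>$ into its parts on $\kappa\le m$ and $\kappa>m$. By log-convexity, $\psi_<$ is non-increasing on $\kappa\ge0$ and $\psi_>$ is non-decreasing. Define
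\begin{equation}
Y_\ell=\psi_<^{*\ell},\qquad B_\ell(K)=\sum_{k\le K}Y_\ell(k).
\end{equation}
On $K\ge0$ the sequence $B_0$ is constant, and $B_1$ is concave and hence log-concave. By Appendix \ref{app:b}, every $B_\ell$ is log-concave.

The proof uses a larger family of systems. The system $(j,n,K)$ has $K$ particles, $j$ traps with weight $\psi_<$, and $n\ge1$ free traps with weight $\psi$. With $\ell=j+n$, the probability that all its traps are short is
\begin{equation}\label{Fjn}
F_{j,n}(K)=\frac{Y_\ell(K)}{Y_\ell(K)+\sum_{i=1}^n\binom niD_i(K)},\qquad D_i=\psi_>^{*i}*Y_{\ell-i}.
\end{equation}

\emph{Step 1: $F_{j,n}(K)$ is non-increasing in $K$.} Put $r=B_\ell(K+1)/B_\ell(K)$. By log-concavity, $Y_\ell/B_\ell$ is non-increasing, so $Y_\ell(K+1)\le rY_\ell(K)$. It remains to show that $D_i(K+1)\ge rD_i(K)$.

This is trivial for $K\le im$, where $D_i(K)=0$. For $K>im$, note that the increments of $\psi_>$ are non-negative and vanish up to $m$. Therefore
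\begin{equation}\label{shifts}
D_i(K)=\sum_{b>im}c_i(b)B_{\ell-i}(K-b),\qquad B_\ell(K)=\sum_{b\le im}Y_i(b)B_{\ell-i}(K-b),
\end{equation}
where $c_i\ge0$ is the convolution of these increments with $\psi_>^{*(i-1)}$. Let $r'=B_{\ell-i}(K+1-im)/B_{\ell-i}(K-im)$. When $K$ increases by one, log-concavity shows that each term of the first sum grows by a factor at least $r'$. Each term of the second sum grows by a factor at most $r'$. Hence $r\le r'$ and $D_i(K+1)\ge r'D_i(K)\ge rD_i(K)$.

\emph{Step 2: induction on $n$.} We claim that every system $(j,n,K)$ satisfies
\begin{equation}\label{ind}
\Lambda\le n(1-F^{1/n}),\qquad X\preceq\mathrm{Poisson}(-\ln F).
\end{equation}
For $n=1$ we have $X\le1$, and both statements hold.

For $n\ge2$, let $p$ be the probability that the first free trap is long. Given that it is short, the system becomes $(j+1,n-1,K)$. Thus $F=(1-p)F'$ with $F'=F_{j+1,n-1}(K)$. Given that it holds $\kappa>m$ particles, the other traps form the system $(j,n-1,K-\kappa)$. Now $F'$ is an average of $F_{j,n-1}(K-\kappa')$ over values $\kappa'\le m$. By Step 1, $F_{j,n-1}(K-\kappa)\ge F'$.

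In either case the induction hypothesis applies to the other $n-1$ free traps. Their number of long traps has mean at most $(n-1)(1-F'^{\,1/(n-1)})$ and is dominated by $\mathrm{Poisson}(-\ln F')$. The inequality of arithmetic and geometric means gives
\begin{equation}
\Lambda\le n-\big[(1-p)+(n-1)F'^{\,1/(n-1)}\big]\le n(1-F^{1/n}).
\end{equation}
The indicator that the first free trap is long is dominated by $\mathrm{Poisson}(-\ln(1-p))$. Adding the two Poisson variables gives the second claim in Eq.~(\ref{ind}). The case $j=0$, $n=N$ is the desired result.

\subsection{Relationship to condensation}

Equation (\ref{zrp}) says that the constrained maximum is stochastically larger than the maximum of $N$ independent copies of one trap. This holds below, at and above the critical density.

The result cannot be deduced from negative association, because the traps can be positively correlated. Take the log-convex weight $\psi(\kappa)=\max(1,6^{\kappa-9})$ with $N=3$ and $K=10$. The partition function is $81$, and
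\begin{equation}
\Pr(\kappa_1>0,\kappa_2>0)=\frac{45}{81}>\left(\frac{60}{81}\right)^2=[\Pr(\kappa_1>0)]^2.
\end{equation}
Moreover, condensing measures with a finite critical density are not stochastically ordered in $K$ \cite{RCG}. Step 1 shows that for log-convex weights the maximum nevertheless is.

A condition on $\psi$ is needed. Let $\psi=1$ on $\{0,2,3\}$ and $\psi=0$ elsewhere, with $N=3$, $K=6$ and $m=2$. Then $\Lambda=3/2$ and $F=1/4>e^{-\Lambda}$.

\section{Truncated inverse distance squared Ising model}\label{sec:tidsi}

\subsection{Basics}

A chain of length $L$ is divided into a random number of spin domains, with walls at integer positions including $0$ and $L$. A domain of length $\lambda\ge1$ has weight $\psi(\lambda)=e^{-\beta\Delta}\lambda^{-1-\alpha}$ \cite{Bar}. The partition function obeys
\begin{equation}\label{Z}
Z(0)=1,\qquad Z(L)=\sum_{\lambda=1}^L\psi(\lambda)Z(L-\lambda).
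\end{equation}
The mean number of domains of length $\lambda$, and the mean number of long domains, are
\begin{equation}\label{Ltid}
\rho(\lambda;L)=\psi(\lambda)\frac{(Z*Z)(L-\lambda)}{Z(L)},\qquad\Lambda=\sum_{\lambda=m+1}^L\rho(\lambda;L).
\end{equation}
Since $(Z*Z)(n)=Z(n)[\av{N(n)}+1]$, the function $\rho(m;L)$ is the second half distribution of \cite{HWB}. The weight is log-convex for all values of the physical parameters. Its positivity and log-convexity are all that the next subsection uses.

\subsection{Extreme value statistics on the whole support}

For $1\le m<L$ we prove Eq.~(\ref{dom}) and
\begin{equation}\label{tid}
\boxed{1-\Lambda\le F(m;L)\le(1-\Lambda/\nu)^\nu,\qquad\nu=\lfloor L/(m+1)\rfloor.}
\end{equation}
As before, we rescale so that $\psi(m)=\psi(m+1)$. Then $\psi_<$ is non-increasing on $\lambda\ge1$ and $\psi_>$ is non-decreasing.

\emph{Step 1: monotonicity.} For $a\ge m$, let $Z_a(n)$ be the weight of the chains of length $n$ in which no long domain begins farther than $a$ from the right end. Then
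\begin{equation}
Z_a(n)=Z(n)\quad(n\le a),\qquad Z_a(n)=\sum_{\lambda=1}^m\psi(\lambda)Z_a(n-\lambda)\quad(n>a).
\end{equation}
The ratios $r_n=Z(n+1)/Z(n)$ are non-decreasing, by a theorem of de Bruijn and Erd\H{o}s \cite{dBE} recalled in Appendix \ref{app:c}. We claim that $Z_a(n+1)\le r_nZ_a(n)$. For $n\le a$ this follows from $Z_a\le Z$. For $n>a$, induction gives
\begin{equation}
Z_a(n+1)\le\sum_{\lambda=1}^m\psi(\lambda)\,r_{n-\lambda}Z_a(n-\lambda)\le r_nZ_a(n).
\end{equation}
So $Z_a/Z$ is non-increasing. Given a wall at $S$, the probability that no long domain begins in $[S,s)$ is
\begin{equation}
h_s(S)=\frac{Z_a(L-S)}{Z(L-S)},\qquad a=\max(L-s,m).
\end{equation}
This probability is therefore non-decreasing in $S$.

\emph{Step 2: cells.} Put $s_j=j(m+1)$. Every long domain begins in one of the cells $[s_{j-1},s_j)$ with $1\le j\le\nu$, and at most one begins in each. Let $J_k$ be the cell of the $k$-th long domain. Fix $j$, and let $S\in[s_j,L]$ be the first wall at or beyond $s_j$.

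Suppose a long domain begins at $y$ in cell $j$. Whatever the configuration to the left of $y$, the law of $S$ is proportional to
\begin{equation}
Z(L-S)\,\psi_>(S-y).
\end{equation}
If instead $J_1>j$, the law of $S$ is proportional to
\begin{equation}
Z(L-S)\sum_{0\le y<s_j}Z_m(y)\,\psi_<(S-y).
\end{equation}
The factor multiplying $Z(L-S)$ is non-decreasing in $S$ in the first case and non-increasing in the second. By Chebyshev's association inequality, reweighting by a non-decreasing factor raises the average of a non-decreasing function, and a non-increasing factor lowers it. The average of $h_{s_l}(S)$ is thus at least as large in the first case as in the second. This is Eq.~(\ref{keycell}), and Appendix \ref{app:a} gives Eqs.~(\ref{dom}) and (\ref{tid}).

\subsection{Limiting law for a finite mean domain length}

Suppose a rescaling by $w^\lambda$ turns $\psi$ into a probability distribution with finite mean $\mu$. This covers the phase with an extensive number of domains and the critical phase with $\alpha>1$. With this normalisation, the discrete renewal theorem gives $Z(n)\to1/\mu$. We show that, as $m\to\infty$,
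\begin{equation}\label{tidlim}
\boxed{\ln\frac{F(m;L)}{F(m-1;L)}=\rho(m;L)\,[1+o(1)]}
\end{equation}
uniformly in $L\ge m$.

For $0\le z\le1$, let $\psi^{(z)}$ equal $\psi$ for $\lambda<m$, equal $z\psi(m)$ at $\lambda=m$, and vanish for $\lambda>m$. Let $Z^{(z)}$ be the corresponding partition function. Integrating $\partial_z\ln Z^{(z)}(L)$ gives
\begin{equation}\label{interp}
\ln\frac{F(m;L)}{F(m-1;L)}=\psi(m)\int_0^1\frac{(Z^{(z)}*Z^{(z)})(L-m)}{Z^{(z)}(L)}\,dz.
\end{equation}
Choose $\theta\ge0$ so that $e^{\theta\lambda}\psi^{(z)}(\lambda)$ is normalised, and write $\varphi(x)=\sum_{\lambda>x}\psi(\lambda)$. Then $\theta\le\varphi(m-1)/\sum_{\lambda<m}\lambda\psi(\lambda)$, so $\theta m\to0$ uniformly in $z$.

The sequence $v(n)=e^{\theta n}Z^{(z)}(n)\le1$ is the probability that a renewal process with steps drawn from $e^{\theta\lambda}\psi^{(z)}(\lambda)$ visits $n$. For $n<m$ it equals $e^{\theta n}Z(n)$. For $n\ge m$, let $S\le n$ be the first visited point beyond $n-m$. Then $v(n)=\av{v(n-S)}$. Summing over the point visited before $S$ gives
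\begin{equation}
\Pr(S>n-m/2)\le e^{\theta m}\sum_{i\ge0}\varphi(m/2+i)\to0.
\end{equation}
Outside this event we have $m/2\le n-S<m$, where $v=1/\mu+o(1)$. Hence $v(n)=Z(n)[1+o(1)]$ uniformly in $n\ge0$ and $z$. The integrand in Eq.~(\ref{interp}) equals $e^{\theta m}(v*v)(L-m)/v(L)$, and Eq.~(\ref{tidlim}) follows.

Summing Eq.~(\ref{tidlim}) over the thresholds $m+1,\ldots,L$ gives $-\ln F\sim\Lambda$. For the probability that the largest domain has length $m$, it gives
\begin{equation}\label{tidpmf}
f(m;L)\sim F(m;L)\,\big[1-e^{-\rho(m;L)}\big].
\end{equation}
Both statements are uniform in $L$. In the critical phase with $\alpha>1$, Eq.~(\ref{tidpmf}) extends the infinite density $\propto\xi^{-1-\alpha}(1-\xi)$, derived in \cite{HWB} for $\xi=m/L>1/2$, to all $0<\xi<1$.

\section{Summary}\label{sec:sum}

The observable that gives the extreme value distribution exactly beyond the midpoint also controls it below the midpoint. Our results are the following.
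\begin{itemize}
\item[a)] For the three models of Table \ref{tab}, at every size and threshold, $1-\Lambda\le F\le e^{-\Lambda}$. For general renewal processes these bounds are optimal. The domination (\ref{dom}) adds bounds on all order statistics.
\item[b)] For the \textit{TIDSI}, and for the \textit{RP} with non-increasing $\psi/\varphi$, the binomial bound (\ref{bin}) interpolates between the exact identity at $\nu=1$ and the exponential form as $\nu\to\infty$. For the \textit{ZRP}, the IID formula built from the true single trap distribution is an upper bound, including in the condensed phase.
\item[c)] For the \textit{RP} and the \textit{TIDSI} with a finite mean, $-\ln F\sim\Lambda$ uniformly in the size of the system. Equations (\ref{pdf}) and (\ref{tidpmf}) give the corresponding local laws.
\end{itemize}

The results have two limitations. For $0<\alpha<1$ the bounds hold, but we claim no asymptotic equality; the typical maximum then follows the laws of \cite{Lamperti,GMS,G17,Bar}. For the \textit{ZRP}, we have not determined whether $\nu=N$ can be lowered to $\lfloor K/(m+1)\rfloor$ when the latter is smaller.

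\appendix

\section{Comparison with independent trials}\label{app:a}

The following argument adapts a classical idea of reliability theory, the comparison of renewal with minimal repair for ``new better than used'' lifetimes \cite{BP,BLS}.

Let $J_1<\ldots<J_X$ be random points in a bounded interval, with $J_k=\infty$ for $k>X$. Put $H(x)=\Pr(J_1>x)$ and assume $F=H(\infty)>0$, where $H(\infty)$ denotes the limit. Suppose that for all $k\ge1$ and all $x\ge J_k$,
\begin{equation}\label{hyp}
\Pr(J_{k+1}>x\mid J_1,\ldots,J_k)\ge H(x)/H(J_k).
\end{equation}
Equations (\ref{key}) and (\ref{keycell}) are both of this form. We show that $X\preceq\mathrm{Poisson}(-\ln F)$. If the points take values in $\{1,\ldots,\nu\}$, we also show that $F\le(1-\Lambda/\nu)^\nu$.

Take a Poisson process with mean measure $d(-\ln H)$, which may have atoms. Its total number of points is $\mathrm{Poisson}(-\ln F)$. Let $J_1^*<\ldots<J^*_{X^*}$ be the distinct locations of these points, with $J^*_k=\infty$ for $k>X^*$. Then $J_1^*$ has the law of $J_1$, and
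\begin{equation}
\Pr(J^*_{k+1}>x\mid J^*_k=y)=Q(x|y)\equiv\min\{1,H(x)/H(y)\}.
\end{equation}
The function $Q$ is non-decreasing in $y$. If $J_k^*$ is stochastically smaller than $J_k$, Eq.~(\ref{hyp}) gives
\begin{equation}
\Pr(J_{k+1}>x)\ge\av{Q(x|J_k)}\ge\av{Q(x|J_k^*)}=\Pr(J_{k+1}^*>x).
\end{equation}
By induction the ordering holds for every $k$. Hence $X\preceq X^*\preceq\mathrm{Poisson}(-\ln F)$.

In the finite case, $X^*$ is a sum of $\nu$ independent indicators. Their means $q_j$ satisfy $\prod_j(1-q_j)=F$. The inequality of arithmetic and geometric means gives
\begin{equation}
\Lambda\le\sum_{j=1}^\nu q_j\le\nu(1-F^{1/\nu}),
\end{equation}
which is the second claim.

\section{Log-concavity of partial sums}\label{app:b}

Let $a$ and $b$ be non-negative sequences on $\{0,1,\ldots\}$ with $a(0),b(0)>0$. Suppose their partial sums $A$ and $B$ are log-concave. We show that the partial sums $P=a*B=b*A$ of $a*b$ are log-concave too. This is a discrete, reflected form of the closure of increasing failure rates under convolution \cite{BMP}.

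Give $y\in\{0,\ldots,K\}$ the probability $a(K-y)B(y)/P(K)$. Then $P(K-1)/P(K)$ is the average of $B(y-1)/B(y)$, where $B(-1)=0$. The averaged function is non-decreasing in $y$. It therefore suffices to show that $y$ increases stochastically with $K$.

For $y_0\le K$, inserting $B(y)=\sum_{z\le y}b(z)$ gives
\begin{equation}
\Pr(y\ge y_0)=\sum_{z=0}^Kw_K(z)\,\frac{A(K-\max(z,y_0))}{A(K-z)},\qquad w_K(z)=\frac{b(z)A(K-z)}{P(K)}.
\end{equation}
The ratio in the sum is non-decreasing in $z$, because $A$ is non-decreasing. It is non-decreasing in $K$, because $A$ is log-concave. Log-concavity also makes $w_{K+1}(z)/w_K(z)$ non-decreasing in $z$, so the distribution $w_K$ increases stochastically with $K$. Hence $\Pr(y\ge y_0)$ is non-decreasing in $K$.

\section{Log-convexity of the partition function}\label{app:c}

We recall why $r_n=Z(n+1)/Z(n)$ is non-decreasing when $\psi$ is positive and log-convex \cite{dBE}. First, $r_0=\psi(1)$ and $r_1=\psi(1)+\psi(2)/\psi(1)\ge r_0$.

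Suppose that $r_0\le\ldots\le r_n$ with $n\ge1$. Rescaling by $w^\lambda$ multiplies every $r_i$ by $w$, so we may assume $\psi(n+1)=\psi(n+2)$. Then $\psi(\lambda)\ge\psi(\lambda+1)$ for $\lambda\le n$. Subtracting consecutive instances of Eq.~(\ref{Z}) gives, for $i\ge1$,
\begin{equation}
r_i=1+\psi(1)-\sum_{\lambda=1}^i[\psi(\lambda)-\psi(\lambda+1)]\frac{Z(i-\lambda)}{Z(i)}.
\end{equation}
Compare $i=n+1$ with $i=n$. The additional term $\lambda=n+1$ vanishes. In the other terms, $Z(n+1-\lambda)/Z(n+1)\le Z(n-\lambda)/Z(n)$ because $r_{n-\lambda}\le r_n$. Hence $r_{n+1}\ge r_n$.

\end{document}
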